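# A short proof that induced subgraphs of the hypercube of large girth need not be layered

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behague, Leader, Morrison and Williams proved that there are subgraphs of the hypercube, and even induced subgraphs, that have arbitrarily large girth and do not embed in a layer of any hypercube. We give a one-page, self-contained proof of both statements. The graph consists of two copies of a tree, with corresponding leaves joined by paths of odd length. It is planar, and it lies in a cube whose dimension is quadratic in the girth. This answers their question of whether polynomial dimension is possible.

## 1. Introduction

The vertices of the hypercube $Q_n$ are the subsets of an $n$-element set. Two sets are adjacent when their symmetric difference has exactly one element. A *layer* is the subgraph induced by the sets of sizes $r$ and $r+1$, for some $r$. A graph is *cubical* if it is isomorphic to a subgraph of some hypercube. It is *layered* if it is isomorphic to a subgraph, not necessarily induced, of a layer of some hypercube.

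### Previous results

Axenovich, Martin and Winter [1] found a cubical graph of girth 8 that is not layered, and asked whether the girth can be arbitrarily large. Behague, Leader, Morrison and Williams showed that it can.

**Theorem A** ([3, Theorems 1.1 and 1.2]). *For every $g$ there is a graph of girth at least $g$ that is cubical but not layered. Moreover, it can be taken to be an induced subgraph of a hypercube.*

Their construction needs a cube whose dimension is of the form $g^g$, and they ask whether a dimension polynomial in $g$ suffices.

To my knowledge, theirs is the only proof of Theorem A in the literature. It is the one cited in the recent work of Axenovich and Pejic [2], which treats the related problem of finding *layered* graphs of large girth and positive Turán density in the hypercube.

### What is new

We prove both parts of Theorem A at once, using a simpler graph and no outside results.

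Fix $k\ge 2$. Let $T$ be the rooted tree of depth $k$ in which every vertex of depth less than $k$ has $4k+1$ children. Let $T'$ be a disjoint copy of $T$, and write $v'$ for the copy of a vertex $v$. Form $G_k$ by joining each leaf $v$ of $T$ to $v'$ by a path with $2k-1$ edges and new interior vertices. We call these paths *rungs*.

```
            o--o--o--o
           /          \
          o            o
         / \          / \
        /   o--o--o--o   \
  T    o                  o    T'
        \   o--o--o--o   /
         \ /          \ /
          o            o
           \          /
            o--o--o--o
```

*The graph $G_2$, with only two of the nine children drawn at each branching.*

**Theorem 1.** *For every $k\ge2$, the graph $G_k$*

1. *has girth at least $4k+2$;*
2. *is isomorphic to an induced subgraph of $Q_n$, where $n=4k^2+3k-1$;*
3. *is not layered.*

Taking $k=\max\{2,\lceil g/4\rceil\}$ gives Theorem A in full, in a cube of dimension $g^2/4+O(g)$.

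The idea is to walk from the two roots towards the leaves, making the same choices in both trees. In a cube, the two walkers can move in parallel and stay a fixed distance apart. In a layer they are at different levels, because the rungs have odd length. So whenever one walker adds an element, the other deletes one. With enough children to choose from, we can move them apart at every step, until no rung is long enough to join them.

## 2. Proof of Theorem 1

**Girth.** A cycle cannot lie inside one of the trees, so it crosses from $T$ to $T'$ and back. It therefore contains two whole rungs, together with the four tree edges at their ends. Its length is at least $2(2k-1)+4=4k+2$.

**Induced embedding.** Name the vertices of $T$ by the words of length at most $k$ over an alphabet of $4k+1$ letters, so that the children of a word are its one-letter extensions. For a word $v=v_1\dots v_i$ and an integer $0\le j\le 2k-1$, put
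$$S(v,j)=\{(1,v_1),\dots,(i,v_i)\}\cup\{1,\dots,j\}.$$
These are distinct subsets of a set of size $k(4k+1)+(2k-1)=n$. Keep the sets for which $j\in\{0,2k-1\}$ or $v$ is a leaf. They correspond to the vertices of $G_k$: the value $j=0$ gives $T$, the value $j=2k-1$ gives $T'$, and fixing a leaf $v$ gives its rung.

Two kept sets $S(v,j)$ and $S(w,l)$ differ in exactly one element if and only if one of the following holds.

- $j=l$ and $vw$ is an edge of $T$. Then one of $v,w$ is not a leaf, so $j\in\{0,2k-1\}$. These pairs are exactly the edges of $T$ and $T'$.
- $v=w$ and $|j-l|=1$. Since $2k-1\ge3$, one of $j,l$ lies outside $\{0,2k-1\}$, so $v$ is a leaf. These pairs are exactly the edges of the rungs.

Hence the kept sets induce a copy of $G_k$.

**No embedding in a layer.** Suppose that $f$ embeds $G_k$ in a layer of a hypercube of any dimension, formed by the sets of sizes $r$ and $r+1$. For a vertex $v$ of $T$, let
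$$d(v)=|f(v)\,\triangle\, f(v')|.$$
Going from $v$ to a leaf below it, along the rung, and back up to $v'$ gives a path of odd length at most $4k-1$. So $d(v)$ is odd and $d(v)\le 4k-1$.

*Claim. Every non-leaf $v$ of $T$ has a child $w$ with $d(w)=d(v)+2$.*

Let $A=f(v)$ and $B=f(v')$. As $d(v)$ is odd, $|A|\neq|B|$. By the symmetry between $T$ and $T'$, we may assume that $|A|=r$ and $|B|=r+1$. Then
$$|B\setminus A|=\frac{d(v)+1}{2}\le 2k.$$
Since the image of $f$ lies in the layer, each child $w$ of $v$ satisfies
$$f(w)=A\cup\{p_w\},\qquad f(w')=B\setminus\{q_w\}$$
for some $p_w\notin A$ and $q_w\in B$. Since $f$ is injective, different children have different $p_w$ and different $q_w$. Thus at most $2k$ children have $p_w\in B\setminus A$, and at most $2k$ have $q_w\in B\setminus A$.

There are $4k+1$ children, so some child $w$ has $p_w,q_w\notin B\setminus A$. Then $p_w$ lies in neither of $A$ and $B$, while $q_w$ lies in both. Hence $f(w)\triangle f(w')$ consists of $A\triangle B$ and the two further elements $p_w$ and $q_w$. This proves the claim.

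Start at the root, where $d\ge1$, and apply the claim $k$ times. We reach a leaf $v$ with $d(v)\ge 2k+1$. But $v$ and $v'$ are joined by a rung with $2k-1$ edges, so $d(v)\le 2k-1$. This is a contradiction. $\blacksquare$

## 3. Remarks

**Comparison with the earlier proof.** The proof in [3] uses:

- the edge-labelling characterisations of cubical graphs [4] and of layered graphs [1];
- a case analysis on a seven-vertex path, which produces a gap of 2 between distances in a cube and distances in a layer;
- a recursion that carries this gap to larger distances;
- bundles of parallel paths ("spindles") that turn the gap into a contradiction, with a check that the resulting labelling is cubical;
- for the induced statement, a second case analysis on a nine-vertex tree, further invariants in the recursion, and a special order of labels on the spindles.

I take one idea from that proof: choosing among many children in order to increase a Hamming distance by 2 [3, Lemma 2.3]. There the two children are chosen independently. That step works in every embedding in a cube, so it can only preserve a gap that was created elsewhere.

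Here the two children must be a matched pair $w,w'$. The step can then fail in a cube, where $T'$ may be a translate of $T$, but parity makes it succeed in a layer. The step therefore creates the gap by itself, and the base cases, spindles and labellings are no longer needed. Inducedness needs no further idea, since $G_k$ is an induced subgraph of the Cartesian product of a tree and a path.

For $k=1$ the construction gives five paths of length 3 with common ends. So $G_k$ can also be seen as an iterated version of the non-layered theta graph with legs of length 3 in [1].

**Planarity.** The graph $G_k$ is planar: draw $T'$ as the mirror image of $T$, as in the figure. It is even series-parallel. For a leaf $v$, the part of $G_k$ between $v$ and $v'$ is a path. For any other $v$, it is obtained from the parts belonging to the children of $v$ by adding an edge at both ends of each and joining the results in parallel.

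**Number of vertices.** The authors of [3] also ask whether the number of vertices can be exponential, or even polynomial, in the girth. The graph $G_k$ has $2^{\Theta(k\log k)}$ vertices, so Theorem 1 answers only their question about the dimension.

## References

[1] M. Axenovich, R. R. Martin and C. Winter, *On graphs embeddable in a layer of a hypercube and their extremal numbers*, arXiv:2303.15529.

[2] M. Axenovich and M. Pejic, *On high-girth layered graphs of large Turán density in a hypercube*, arXiv:2608.30544.

[3] N. Behague, I. Leader, N. Morrison and K. Williams, *Layered subgraphs of the hypercube*, Electron. J. Combin. 31(4) (2024), P4.21. Statement numbers refer to arXiv:2404.18014.

[4] I. Havel and J. Morávek, *B-valuations of graphs*, Czechoslovak Math. J. 22 (1972), 338–351.
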